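\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cE}{\mathcal E}

\title[Critical thresholds for Euler alignment with pressure]{Critical thresholds for the multi-dimensional compressible Euler equations with a nonlocal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler alignment system, critical threshold, large data, global existence, finite-time breakdown.}

\begin{document}
\allowdisplaybreaks

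\begin{abstract}
We study large smooth solutions of the isothermal Euler alignment system on the torus, in any dimension, when the sound speed is small or, equivalently, the alignment is strong. For an open and dense set of smooth initial data we decide between global regularity and finite-time breakdown. If the Jacobian of the pressureless Cucker--Smale flow stays away from zero, the solution with pressure is globally smooth and converges exponentially to a uniform flock. If this Jacobian first vanishes transversally, the solution with pressure breaks down, and its lifespan converges to the pressureless one. No symmetry or smallness of the data is assumed. In particular, every smooth datum with positive density generates a global smooth solution once the alignment is strong enough.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the large-data Cauchy problem for the isothermal Euler alignment system on $\T^d=\R^d/\mathbb Z^d$, $d\geq1$:
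\begin{equation}\label{EA}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\e^2\nabla\rho=-\rho\int_{\T^d}\psi(x-y)(u(x)-u(y))\rho(y)\,dy .
\end{aligned}
\end{equation}
Here $\e\in(0,1]$ is the sound speed. The initial data and the communication weight are assumed to satisfy
\begin{equation}\label{ass}
\rho_0,u_0,\psi\in C^\infty,\qquad \rho_0>0,\qquad \int_{\T^d}\rho_0\,dx=1,\qquad \psi(x)=\psi(-x)\geq\psi_m>0 .
\end{equation}
We write $m_c:=\int\rho_0u_0\,dx$ for the conserved momentum and $T_\e$ for the lifespan of the smooth solution. With $\kappa=1/\e$, the pair $(\rho,\kappa u)(x,\kappa t)$ solves \eqref{EA} with sound speed $1$ and weight $\kappa\psi$. A small sound speed is therefore the same thing as a strong alignment.

The system is a macroscopic form of the Cucker--Smale model \cite{CS07}, derived from a kinetic equation by Karper, Mellet and Trivisa \cite{KMT15}. Its basic regularity question is which data stay smooth. Without pressure, the answer takes the form of a critical threshold. For $d=1$, the solution is global exactly when $\pa_xu_0+\psi*\rho_0\geq0$ \cite{CCTT16}. For $d\geq2$, regularity criteria are given in \cite{TT14,HT17,LS22,Tad25}, and breakdown is studied in \cite{TT14,CT26}. These results follow the velocity gradient along particle paths, and the pressure destroys that structure.

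With pressure, Choi \cite{Choi19} proved global existence and exponential flocking for data close to a constant state in $H^s$. Small-data theories for singular weights were then developed in \cite{CTT21,BMTX24,CJ26}. The large-data results are one-dimensional: see \cite{CCTT16} for classical solutions with a constant weight, \cite{CDS20} for singular weights, and \cite{ACC26} for entropy solutions. For $d\geq2$, the closest result that we know concerns linear damping, which corresponds to constant $\psi$. Following the small-data works \cite{STW03,CG07}, Peng \cite{Peng24} obtained large global smooth solutions when the damping is strong compared with the data. Multi-dimensional breakdown for compressible Euler equations is known under integral conditions on the data \cite{Sid85,STW03}, and through detailed constructions of shocks in perturbative regimes \cite{Chr07,BSV23,LS24}. To our knowledge, no matching criteria for regularity and breakdown are available for \eqref{EA} when $d\geq2$, even for constant $\psi$.

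Our purpose is to give such criteria for small $\e$. We show that, outside a closed nowhere dense set of data, the alternative is decided by the pressureless particle flow. Neither half of this statement follows from continuous dependence on $\e$. On the regular side, the pressureless solution settles on a generally nonconstant density profile, and any pressure changes that profile by an amount of order one on the time scale $\e^{-2}$. On the singular side, closeness to a singular flow only shows that gradients become large. The pressure opposes compression, and it could conceivably turn the particles back.

For the breakdown we use sound cones. Near a particle whose own Jacobian has not yet vanished, a smooth solution of \eqref{EA} has to follow the pressureless motion, whatever happens elsewhere. A degree argument then produces two such particles that reach the same point with different velocities, which is impossible. The local energy estimate involved is classical \cite{Maj84}, and comparison with the pressureless flow appears in Grassin's global existence theorem \cite{Gra98}. That developments of one datum can overlap and disagree was pointed out for quasilinear wave equations by Eperon, Reall and Sbierski \cite{ERS19}. Here we turn such an overlap into a proof of breakdown.

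For the global existence we use the equations in two sets of variables. In terms of density and momentum, the slow dynamics is a linear system with a priori bounded coefficients, up to a small term that loses one derivative. This gives bounds for arbitrarily large densities. The lost derivative is recovered from the symmetric form of the system. In both steps we use a crossing term, as in \cite{Choi19}. The slow scaling and the role of the heat equation are those of \cite{CG07,Peng24}.

\medskip
\noindent\emph{Notation.} We write $\|\cdot\|_l$ for the norm of $H^l(\T^d)$ and $\|\cdot\|_\infty$ for that of $L^\infty$, and we set $\tilde f:=f-\int f\,dx$. The symbols $C,c,\ls$ refer to positive constants independent of $\e$. We fix an integer $k>d/2+3$.

\subsection{The pressureless flow}
The Lagrangian form of \eqref{EA} with $\e=0$ (see \cite{HKK15,CCT26}) is
\begin{equation}\label{lag}
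\pa_tX=V,\qquad \pa_tV(a)=\int_{\T^d}\psi(X(a)-X(a'))(V(a')-V(a))\rho_0(a')\,da',
\end{equation}
with $(X,V)(a,0)=(a,u_0(a))$. This system has a global smooth solution, whether or not particles cross. We set
\[
J:=\det\nabla_aX,\qquad T_*:=\inf\Big\{t>0:\min_aJ(a,t)\leq0\Big\}\in(0,\infty].
\]
For $t<T_*$, the relations $\rho^0(X,t)=\rho_0/J$ and $u^0(X,t)=V$ define the smooth pressureless solution.

\begin{definition}
The datum $(\rho_0,u_0)$ is \emph{subcritical} if $\inf_{\T^d\times[0,\infty)}J>0$. It is \emph{supercritical} if $T_*<\infty$ and $\pa_tJ(a,T_*)\neq0$ at every $a$ with $J(a,T_*)=0$.
\end{definition}

\subsection{Main results}
\begin{theorem}\label{thm:main}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] If the datum is subcritical, there are $\e_0,\lambda,C>0$ such that, for all $\e\leq\e_0$, we have $T_\e=\infty$ and
\begin{equation}\label{decay}
\|\rho(t)-1\|_k+\|u(t)-m_c\|_k\leq Ce^{-\lambda\e^2t},\qquad t\geq0 .
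\end{equation}
\item[(ii)] If the datum is supercritical, then $T_\e<\infty$ for all sufficiently small $\e$, and $T_\e\to T_*$ as $\e\to0$.
\end{enumerate}
\end{theorem}

The two cases cover generic data.

\begin{theorem}\label{thm:generic}
Fix $\rho_0$ and $\psi$ as in \eqref{ass}. The subcritical and the supercritical velocities $u_0$ form two subsets of $C^\infty(\T^d;\R^d)$ that are open for the $C^1$ norm. Their union is dense for the $C^\infty$ topology.
\end{theorem}

The proof of Theorem \ref{thm:main} also removes the smallness of the data from \cite{Choi19} when the alignment is strong.

\begin{corollary}\label{cor:strong}
Consider \eqref{EA} with sound speed $1$ and weight $\kappa\psi$, under \eqref{ass}. There is $\eta=\eta(d,k,\psi)>0$, and for each $R$ there is $\kappa_0(R)$, such that the solution is globally smooth and converges exponentially to $(1,m_c)$ whenever
\[
\|\ln\rho_0\|_{k+2}\leq R,\qquad \|u_0-m_c\|_{k+2}\leq\eta\kappa,\qquad \kappa\geq\kappa_0(R).
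\]
In particular, this holds for every fixed datum and all large $\kappa$.
\end{corollary}

The threshold can be read off from the data in several situations.

\begin{proposition}\label{prop:explicit}
Assume \eqref{ass}.
\begin{enumerate}
\item[(a)] Let $\psi\equiv\psi_m$. Let $\lambda_*$ be the smallest real eigenvalue of $\nabla u_0(x)$ over all $x\in\T^d$, with $\lambda_*=\infty$ if there is none. The datum is subcritical if and only if $\lambda_*>-\psi_m$. It is supercritical if and only if $\lambda_*<-\psi_m$ and $\lambda_*$ is algebraically simple wherever it is attained. In that case $T_*=-\psi_m^{-1}\ln(1+\psi_m/\lambda_*)$.
\item[(b)] Let $u_0$ be parallel to the first coordinate axis, and let $e_0:=\nabla\cdot u_0+\psi*\rho_0$. The datum is subcritical if $\min e_0>0$ and supercritical if $\min e_0<0$.
\item[(c)] Let $\lambda_0(x)$ be the smallest eigenvalue of the symmetric part of $\nabla u_0(x)$, and let $D_0:=\max_{x,y}|u_0(x)-u_0(y)|$. The datum is subcritical if
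\[
2\|\nabla\psi\|_\infty D_0<\psi_m\min\Big\{\psi_m,\ \min_x(\lambda_0+\psi*\rho_0)\Big\}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
Proposition \ref{prop:explicit} is a statement about the pressureless flow, and it is essentially known. Part (a) is the spectral threshold of \cite{LT02}, part (b) rests on the conservation law of \cite{CCTT16,LS22}, and part (c) is a variant of \cite{HT17,Tad25}. What is new is that these thresholds govern the system with pressure. Note that in (b) the solution of \eqref{EA} does not remain unidirectional in general.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} (ii) does not use the lower bound $\psi_m$. It applies to every smooth even $\psi\geq0$. For $\psi\equiv0$ it shows that the lifespan for the isothermal Euler equations tends to $-1/\lambda_*$, provided that $\lambda_*$ is negative and simple wherever it is attained. The vorticity may be arbitrary.
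\end{remark}

\begin{remark}
The threshold is exact only in the limit $\e\to0$, and $\e_0$ depends on higher norms of the data. We do not treat the nowhere dense set of remaining data. In case (ii) we prove that $\|\nabla(\ln\rho,u)\|_\infty$ becomes unbounded, but we do not describe the singularity.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:pre} contains the energy estimates and the facts about \eqref{lag} that we need. In Section \ref{sec:comp} we compare the solution with the pressureless motion, locally in the particle label. Section \ref{sec:blow} proves the breakdown. Section \ref{sec:glob} proves the global existence and the large-time behavior. Theorem \ref{thm:generic} is proved in Section \ref{sec:gen}.

\section{Preliminaries}\label{sec:pre}
A Galilean change of frame affects neither $T_\e$ nor $J$, so we assume $m_c=0$ from now on. With
\[
h:=\ln\rho,\qquad s:=\psi*\rho,\qquad b:=\psi*(\rho u),
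\]
the system becomes
\begin{equation}\label{hu}
\pa_th+u\cdot\nabla h+\nabla\cdot u=0,\qquad \pa_tu+u\cdot\nabla u+\e^2\nabla h=b-su .
\end{equation}
Since $\int e^h\,dx=1$, the function $h$ vanishes somewhere. Hence $\|h\|_l\ls\|\tilde h\|_l$ for $l>d/2$.

\subsection{Energy estimates}
\begin{lemma}\label{lem:energy}
Let $K:=\|\sqrt\rho\,u\|_{L^2}$. Every smooth solution satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac{K^2}2+\e^2\int\rho\ln\rho\,dx\Big)+\psi_mK^2\leq0,\qquad \frac{dK}{dt}+\psi_mK\leq\e^2\|\nabla h\|_\infty .
\end{equation}
Moreover $s\geq\psi_m$, and for every $l$, with constants depending only on $\psi$ and $l$,
\begin{equation}\label{fields}
\|s\|_{C^l}\ls1,\qquad \|b\|_{C^l}+\|\pa_ts\|_{C^l}\ls K,\qquad \|\pa_tb\|_{C^l}\ls1+K^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\psi$ is even, the alignment dissipates kinetic energy at the rate
\[
\frac12\iint\psi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dxdy\geq\psi_mK^2,
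\]
where we used $m_c=0$. The work of the pressure equals $-\e^2\frac d{dt}\int\rho\ln\rho\,dx$, and it is bounded by $\e^2K\|\nabla h\|_\infty$. This gives \eqref{energy}. For \eqref{fields}, convolve \eqref{EA} with $\psi$, put all derivatives on $\psi$, and use $\int\rho|u|\,dx\leq K$.
\end{proof}
As $\int\rho\ln\rho\,dx\geq0$, the quantity $K$ is bounded uniformly in $t$ and $\e$.

\subsection{Moser type inequality and local existence}
For $|\alpha|\leq l$ we have the commutator estimate \cite{Maj84}
\begin{equation}\label{moser}
\|\pa^\alpha(W\cdot\nabla f)-W\cdot\nabla\pa^\alpha f\|_{L^2}\ls\|\nabla W\|_\infty\|\nabla f\|_{l-1}+\|\nabla W\|_{l-1}\|\nabla f\|_\infty .
\end{equation}
For $l>d/2+1$, the left side is also bounded by $C\|W\|_{H^l}\|f\|_{H^l}$ on a ball, with $C$ uniform for radii in a compact subset of $(0,\infty)$.

The system \eqref{hu} is symmetric hyperbolic in $(\e h,u)$, and $b-su$ is a term of order zero. By the standard theory (\cite[Chapter 2]{Maj84}; see also \cite{KMT15,Choi19}), it has a unique maximal smooth solution on $[0,T_\e)$. Furthermore,
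\begin{equation}\label{cont}
T_\e<\infty\quad\Longrightarrow\quad\sup_{t<T_\e}\|\nabla(h,u)(t)\|_\infty=\infty .
\end{equation}

\subsection{Estimates for the pressureless flow}
The system \eqref{lag} is an ordinary differential equation for $(X-a,V)$ in each space $C^l(\T^d)$. The velocity is bounded by the maximum principle, and the equations for derivatives are linear in the highest order. Hence the solution is global and depends smoothly on parameters.

\begin{lemma}\label{lem:lag}
Let $u_0$ depend smoothly on a parameter $\mu\in\R^N$, with $\int\rho_0u_0\,dx=0$. The diameter of the range of $V(\cdot,t)$ is at most $D_0e^{-\psi_mt}$. For every derivative $\pa$ in $(a,\mu)$ of positive order,
\begin{equation}\label{lagest}
|\pa X|\leq C,\qquad |V|+|\pa V|\leq Ce^{-\psi_mt/2},
\end{equation}
locally uniformly in $\mu$. For first derivatives in $\mu$,
\begin{equation}\label{lagmu}
|\pa_\mu X|+e^{\psi_mt/2}|\pa_\mu V|\leq C\|\pa_\mu u_0\|_\infty .
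\end{equation}
\end{lemma}
\begin{proof}
Write the second equation of \eqref{lag} as $\pa_tV=-\mathcal LV$. If $\int f\rho_0\,da=0$, then $\mathcal Lf=\psi_mf+\mathcal L'f$, where $\mathcal L'$ has the same form as $\mathcal L$ with the nonnegative kernel $\psi-\psi_m$. Thus $e^{\psi_mt}V$ obeys the maximum principle, which gives the claims on $V$. In the same way, a solution of $\pa_tf=-\mathcal Lf+\mathcal R$ with $\int f\rho_0\,da=0$ satisfies
\begin{equation}\label{maxp}
\frac d{dt}\|f\|_\infty\leq-\psi_m\|f\|_\infty+\|\mathcal R\|_\infty .
\end{equation}

We argue by induction on the order of $\pa$. If $\pa$ involves only $\mu$, then $f=\pa V$ solves an equation of the above type. Otherwise it solves $\pa_tf=-sf+\mathcal R$ with $s=\int\psi(X-X(a'))\rho_0(a')\,da'\geq\psi_m$, and \eqref{maxp} holds again. In both cases, each term of $\mathcal R$ contains $V$ or one of its derivatives of lower order, and is at most linear in $\pa X$. So $\|\mathcal R\|_\infty\ls e^{-\psi_mt/2}(1+\|\pa X\|_\infty)$.

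It follows that $y=\|\pa X\|_\infty+\|\pa V\|_\infty/\psi_m$ satisfies $y'\ls e^{-\psi_mt/2}(1+y)$, and is bounded. Then \eqref{maxp} gives the decay of $\pa V$. For $\pa=\pa_\mu$ the term $1$ is absent, and we obtain \eqref{lagmu}.
\end{proof}

Consequently $F:=\nabla_aX$ and all its derivatives in $(a,\mu)$ extend continuously to $t=\infty$. Differentiating \eqref{lag}, we find
\begin{equation}\label{Feq}
\pa_t^2F+s\,\pa_tF=EF,\qquad E:=\int(V(a')-V(a))\otimes\nabla\psi(X(a)-X(a'))\rho_0(a')\,da' .
\end{equation}
Here $s$ is evaluated along the particle path, and both $|E|$ and $|\pa_ts|$ are at most $\|\nabla\psi\|_\infty D_0e^{-\psi_mt}$.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
(a) Here $E=0$ and $s=\psi_m$, so $F=I+\psi_m^{-1}(1-e^{-\psi_mt})\nabla u_0$. All the assertions follow from this formula.

(b) The velocity $V$ remains parallel to the first axis. Hence $J=F_{11}$ and $E_{11}=-\pa_ts$, and \eqref{Feq} integrates to $\pa_tJ+sJ=e_0(a)$. If $\min e_0>0$, then $J$ is bounded below. Otherwise $J(a,\cdot)$ has a zero exactly when $e_0(a)<0$, and $\pa_tJ=e_0(a)$ at that zero.

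(c) For $t<T_*$, the matrix $A=(\pa_tF)F^{-1}$ solves $\pa_tA=-A^2-sA+E$. Let $\lambda$ be the smallest eigenvalue of its symmetric part, with unit eigenvector $\xi$. Since $\xi\cdot A^2\xi\leq\lambda^2$, the function $\nu=\lambda+s$ satisfies, for almost every $t$,
\[
\lambda'\geq-\nu\lambda-|E|,\qquad \nu'\geq\nu(s-\nu)-2\|\nabla\psi\|_\infty D_0e^{-\psi_mt}.
\]
We have $\nu(s-\nu)\geq0$ when $0\leq\nu\leq\psi_m$, so the hypothesis gives $\nu\geq\nu_*>0$. The negative part $\lambda_-$ then satisfies $\lambda_-'\leq-\nu_*\lambda_-+|E|$, and its time integral is bounded. As $\pa_t\ln J=\operatorname{tr}A\geq-d\lambda_-$, the Jacobian is bounded below.
\end{proof}

\section{Comparison with the pressureless motion}\label{sec:comp}
In this section and the next, constants may depend on the datum and on the time interval. Let $(h^\e,u^\e)$ be the solution of \eqref{hu}, with fields $s^\e,b^\e$. By \eqref{fields}, these fields are bounded and Lipschitz in time with values in each $C^l$, uniformly in $\e$. This holds up to $T_\e$, however large the gradient of the solution becomes. If $T_\e<\infty$, we extend them as constants in time for $t\geq T_\e$.

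We follow particles that feel these fields but no pressure:
\begin{equation}\label{Y}
\pa_t^2Y^\e=b^\e(Y^\e,t)-s^\e(Y^\e,t)\pa_tY^\e,\qquad (Y^\e,\pa_tY^\e)(a,0)=(a,u_0(a)).
\end{equation}
Take any sequence $\e\to0$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which
\begin{equation}\label{subseq}
T_\e\to T_0\in[0,\infty],\qquad (s^\e,b^\e)\to(\bar s,\bar b)\text{ in }C([0,T];C^l),\qquad Y^\e\to\bar Y\text{ in }C^2([0,T];C^l),
\end{equation}
for all $T$ and $l$. Here $\bar Y$ solves \eqref{Y} with the fields $\bar s,\bar b$. Set $\bar J:=\det\nabla_a\bar Y$. We call a label $a_0$ \emph{regular up to time $t_1$} if $\bar J(a_0,t)>0$ for all $t\in[0,t_1]$.

\subsection{A local estimate}
The next lemma is the key to the breakdown. It requires nothing of the other labels, and $Y^\e$ need not be injective.

\begin{lemma}\label{lem:tube}
Let $a_0$ be regular up to time $t_1>0$. There is a ball $B$ centered at $a_0$ with the following property. For each $l>d/2+1$, all small $\e$ in the subsequence, and all $t\leq t_1$ with $t<T_\e$,
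\[
\|u^\e(Y^\e,t)-\pa_tY^\e\|_{H^l(B)}\leq C\e^2,\qquad \|h^\e(Y^\e,t)-\ln\rho_0+\ln\det\nabla_aY^\e\|_{H^l(B)}\leq C\e .
\]
\end{lemma}
\begin{proof}
We omit the superscript $\e$. Choose $r>0$ so that $\det\nabla_aY\geq c$ on $B_{2r}(a_0)\times[0,t_1]$ for all small $\e$. On this set define
\[
D:=(\nabla_aY)^{-T}\nabla_a,\qquad H:=\ln\rho_0-\ln\det\nabla_aY,\qquad z:=u(Y,t)-\pa_tY,\qquad g:=\e\,(h(Y,t)-H).
\]
We have $D(f\circ Y)=(\nabla f)\circ Y$ and $\pa_tH=-D\cdot\pa_tY$. Subtracting \eqref{Y} from \eqref{hu} gives
\begin{align*}
&\pa_tg+z\cdot Dg+\e D\cdot z=-\e z\cdot DH,\\
&\pa_tz+(z\cdot D)z+\e Dg=-s(Y,t)z-(z\cdot D)\pa_tY-\e^2DH .
\end{align*}
The nonlocal field $b$ has cancelled. Thus $Z=(g,z)$ solves
\[
\pa_tZ+\sum_jA_j\pa_{a_j}Z=MZ+\e^2f,\qquad Z|_{t=0}=0,\qquad A_j=(z\cdot\gamma_j)I+\e S_j .
\]
The matrices $S_j$ are symmetric. The coefficients $\gamma_j,S_j,M,f$ and all their $a$-derivatives are bounded uniformly in $\e$.

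Let $B(t)$ be the ball of radius $2r-rt/t_1$ about $a_0$, and let $y(t):=\|Z(t)\|_{H^l(B(t))}$. Consider a time interval starting at $0$ on which $y\leq\e$. There $\|A_j\|_{H^l(B(t))}\ls\e$. For $|\alpha|\leq l$, integration by parts and the commutator estimate on balls give
\[
\frac d{dt}\int_{B(t)}|\pa^\alpha Z|^2\,da\leq\Big(C\e-\frac r{t_1}\Big)\int_{\pa B(t)}|\pa^\alpha Z|^2\,dS+Cy^2+C\e^2y .
\]
The boundary term is nonpositive for small $\e$. Summing over $\alpha$ and using Gronwall's inequality, we get $y\leq C\e^2$, which is less than $\e$ for small $\e$. By continuity, this bound holds for all $t\leq t_1$ with $t<T_\e$. The lemma follows with $B=B_r(a_0)$.
\end{proof}

\subsection{Convergence before the first singular time}
\begin{proposition}\label{prop:conv}
In \eqref{subseq} we have $T_0\geq T_*$, and $\bar Y=X$ for $t<T_*$. For every $T<T_*$ and every $l$, the whole family $(h^\e,u^\e)$ converges to $(\ln\rho^0,u^0)$ in $C([0,T];H^l)$ as $\e\to0$.
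\end{proposition}
\begin{proof}
Let $\bar T\in(0,\infty]$ be the first time at which $\bar J$ has a zero, and let $0<t_1<\bar T$. Every label is regular up to time $t_1$. We cover $\T^d$ by finitely many of the balls of Lemma \ref{lem:tube}, and obtain its estimates on all of $\T^d$.

For $t\leq t_1$ and small $\e$, the map $Y^\e(\cdot,t)$ is a local diffeomorphism of degree one. It is therefore a diffeomorphism of $\T^d$, and its inverse has bounded derivatives. So $\nabla(h^\e,u^\e)$ is bounded for $t<\min\{t_1,T_\e\}$. By \eqref{cont}, $T_\e>t_1$. This proves $T_0\geq\bar T$.

We now change variables $y=Y^\e(a,t)$ in the convolutions defining $s^\e$ and $b^\e$, and use Lemma \ref{lem:tube} to pass to the limit. For $t<\bar T$, this gives
\[
\bar s(x,t)=\int\psi(x-\bar Y(a,t))\rho_0(a)\,da,\qquad \bar b(x,t)=\int\psi(x-\bar Y(a,t))\pa_t\bar Y(a,t)\rho_0(a)\,da .
\]
Hence $\bar Y$ solves \eqref{lag} on $[0,\bar T)$. By uniqueness $\bar Y=X$ there, and so $\bar T=T_*$. The convergence of $(h^\e,u^\e)$ follows from Lemma \ref{lem:tube}. It holds for the whole family because the limit does not depend on the subsequence.
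\end{proof}

\section{Finite-time breakdown}\label{sec:blow}
\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Proposition \ref{prop:conv}, it suffices to exclude $T_0>T_*$ in \eqref{subseq}. Suppose that $T_0>T_*$.

\emph{Step 1: the regular labels shortly after $T_*$.} The functions $\bar J$ and $\pa_t\bar J$ are continuous, and they agree with $J$ and $\pa_tJ$ for $t\leq T_*$. Let $\Gamma:=\{a:J(a,T_*)=0\}$, which is compact and nonempty. Since $J>0$ before $T_*$ and the datum is supercritical, $\pa_t\bar J(\cdot,T_*)<0$ on $\Gamma$. Hence there are an open set $U\supset\Gamma$ and a time $t_1\in(T_*,T_0)$ such that
\[
\pa_t\bar J<0\ \text{ on }U\times[T_*,t_1],\qquad \bar J>0\ \text{ on }(\T^d\setminus U)\times[T_*,t_1].
\]
It follows that $\bar J(\cdot,t_1)<0$ on $\Gamma$. It also follows that every label with $\bar J(a,t_1)>0$ is regular up to time $t_1$.

\emph{Step 2: two regular labels collide.} The map $\bar Y(\cdot,t_1):\T^d\to\T^d$ is homotopic to the identity, so it has degree one. It sends the set $\{\bar J(\cdot,t_1)<0\}$ onto a nonempty open set, and by Sard's theorem this set contains a regular value $x$. The signs of $\bar J(\cdot,t_1)$ at the preimages of $x$ add up to $1$, and at least one of them is negative. So there are two distinct preimages $a,a'$ at which the sign is positive. By Step 1, both are regular up to time $t_1$. Moreover,
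\begin{equation}\label{distinct}
\pa_t\bar Y(a,t_1)\neq\pa_t\bar Y(a',t_1).
\end{equation}
Indeed, the two paths solve the same second-order equation and have the same position at time $t_1$. If their velocities agreed too, backward uniqueness would give $a=a'$.

\emph{Step 3: contradiction.} By \eqref{subseq} and the inverse function theorem, there are $a_\e\to a$ and $a_\e'\to a'$ with $Y^\e(a_\e,t_1)=Y^\e(a_\e',t_1)=x$. Since $T_\e>t_1$ for small $\e$, Lemma \ref{lem:tube} applies at both labels. It gives
\[
\pa_tY^\e(a_\e,t_1)+O(\e^2)=u^\e(x,t_1)=\pa_tY^\e(a_\e',t_1)+O(\e^2).
\]
Letting $\e\to0$, we contradict \eqref{distinct}.
\end{proof}

\section{Global existence and large-time behavior}\label{sec:glob}
In this section, unlabelled constants depend only on $d$, $\psi$ and the Sobolev indices. Any further dependence is shown by a subscript.

We introduce the slow time $\tau=\e^2t$, the velocity $w=u/\e^2$, and $\mathcal K:=\|\sqrt\rho\,w\|_{L^2}=K/\e^2$. Then \eqref{hu} reads
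\begin{equation}\label{slow}
\pa_\tau h+w\cdot\nabla h+\nabla\cdot w=0,\qquad \e^2(\pa_\tau w+w\cdot\nabla w)+\nabla h+sw=\psi*(\rho w).
\end{equation}
In terms of $\sigma:=\rho-1$ and $m:=\rho w$, the same system is
\begin{equation}\label{cons}
\pa_\tau\sigma+\nabla\cdot m=0,\qquad \e^2\pa_\tau m+\nabla\sigma+sm=\rho\,(\psi*m)-\e^2\nabla\cdot(m\otimes w).
\end{equation}
Lemma \ref{lem:energy} gives $\|\psi*m\|_{C^l}+\|\pa_\tau s\|_{C^l}\ls\mathcal K$. It also gives, for $\tau_0<\tau$,
\begin{equation}\label{L2K}
\psi_m\int_{\tau_0}^{\tau}\mathcal K^2\,d\tau'\leq\Big(\frac{\e^2}2\mathcal K^2+\int\rho\ln\rho\,dx\Big)(\tau_0).
\end{equation}

\subsection{A priori estimates}
Both \eqref{slow} and \eqref{cons} have the form
\begin{equation}\label{lin}
\pa_\tau\phi+W\cdot\nabla\phi+\nabla\cdot v=0,\qquad \e^2(\pa_\tau v+W\cdot\nabla v)+\nabla\phi+sv=G .
\end{equation}
For \eqref{slow} we have $(\phi,v,W)=(h,w,w)$, and we set $\iota=1$. For \eqref{cons} we have $(\phi,v,W)=(\sigma,m,0)$, and we set $\iota=0$.

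\begin{lemma}\label{lem:lin}
Let $l>d/2+1$. There is a norm $|\cdot|_l$, equivalent to $\|\cdot\|_l$, such that $N:=|\tilde\phi|_l^2+\e^2|v|_l^2$ satisfies
\begin{equation}\label{est1}
\frac{dN}{d\tau}+\psi_m|v|_l^2\leq C\|G\|_l^2+C\iota\big(\|\nabla w\|_\infty+\|\nabla h\|_\infty^2\big)N .
\end{equation}
There is also a functional $\cE_l[\phi,v]$ with $N/2\leq\cE_l\leq2N$ such that, as long as $\iota\e^2\cE_l\leq1$,
\begin{equation}\label{est2}
\frac{d\cE_l}{d\tau}+c\big(\|\tilde\phi\|_l^2+\|v\|_l^2\big)\leq C\|G\|_l^2+C\iota\big(\|\nabla w\|_\infty^2+\|\nabla h\|_\infty^2\big)\cE_l .
\end{equation}
\end{lemma}
\begin{proof}
Let $|\alpha|\leq l$. Apply $\pa^\alpha$ to \eqref{lin} and test with $(\pa^\alpha\tilde\phi,\pa^\alpha v)$. The terms $\nabla\cdot v$ and $\nabla\phi$ cancel. By \eqref{fields} and \eqref{moser},
\begin{align*}
\frac12\frac d{d\tau}\big(\|\pa^\alpha\tilde\phi\|_{L^2}^2+\e^2\|\pa^\alpha v\|_{L^2}^2\big)&+\psi_m\|\pa^\alpha v\|_{L^2}^2\leq\|\pa^\alpha v\|_{L^2}\big(\|G\|_l+C\|v\|_{|\alpha|-1}\big)\\
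&+C\iota\|\nabla w\|_\infty\big(\|\tilde h\|_l^2+\e^2\|w\|_l^2\big)+C\iota\|\nabla h\|_\infty\|w\|_l\|\tilde h\|_l ,
\end{align*}
where the term $\|v\|_{|\alpha|-1}$ is absent if $\alpha=0$. Set $|f|_l^2:=\sum_{|\alpha|\leq l}\theta^{|\alpha|}\|\pa^\alpha f\|_{L^2}^2$, and sum the above inequalities with the weights $\theta^{|\alpha|}$. The terms containing $\|v\|_{|\alpha|-1}$ contribute at most $C\theta^{1/2}|v|_l^2$, and are absorbed for small $\theta$. Young's inequality now gives \eqref{est1}.

Next, consider the crossing term $\mathcal C:=\sum_{|\alpha|\leq l-1}\int\pa^\alpha v\cdot\nabla\pa^\alpha\phi\,dx$. Using \eqref{lin}, one integration by parts and Young's inequality, we find
\[
\e^2\frac{d\mathcal C}{d\tau}+\frac12\|\nabla\phi\|_{l-1}^2\ls\|v\|_l^2+\|G\|_l^2+\iota\e^4\big(\|w\cdot\nabla w\|_{l-1}^2+\|w\cdot\nabla h\|_{l-1}^2\big).
\]
As $H^{l-1}$ is an algebra, the last term is at most $C\iota\e^2N\|v\|_l^2$. We put $\cE_l:=N+\delta\e^2\mathcal C$ with a small fixed $\delta>0$, and add $\delta$ times this inequality to \eqref{est1}. The Poincar\'e inequality yields the dissipation in \eqref{est2}. Finally, for any $\delta'>0$ we have $\|\nabla w\|_\infty N\leq\delta'N+C_{\delta'}\|\nabla w\|_\infty^2N$, and $\delta'N$ is absorbed by the dissipation when $\delta'$ is small.
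\end{proof}

\subsection{The slow regime}
We first treat velocities of order $\e$ and densities of any size.

\begin{proposition}\label{prop:slow}
Let $R\geq1$, and suppose that $\|h(0)\|_k+\e\|w(0)\|_k\leq R$. If $\e$ is small enough, depending only on $R$, then the solution of \eqref{slow} is global and
\[
\|h(\tau)\|_k+\e\|w(\tau)\|_k\leq C_Re^{-c_R\tau}.
\]
\end{proposition}
\begin{proof}
Write $\cE:=\cE_k[h,w]$. Let $M>\cE(0)$ be a constant depending on $R$, to be fixed in Step 3. We work on an interval $I$ starting at $0$ on which
\begin{equation}\label{boot}
\cE(\tau)+\int_0^\tau\|w\|_k^2\,d\tau'\leq M .
\end{equation}
The constants $C_R,c_R$ below do not depend on $M$ or on $I$, and $\e$ is taken small depending on $M$. By \eqref{L2K}, we have $\int_I\mathcal K^2\,d\tau\leq C_R$. By \eqref{boot},
\begin{equation}\label{CM}
\|m\|_k\leq C_M\|w\|_k,\qquad \e\|w\|_k\leq C_M,\qquad \|m\otimes w\|_k\leq C_M\|w\|_k^2 .
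\end{equation}

\emph{Step 1: a bound independent of $M$, with one derivative less.} We apply \eqref{est2} to \eqref{cons} with $l=k-1$. The right side $G$ of \eqref{cons} satisfies
\[
\|G\|_{k-1}^2\leq C\mathcal K^2\big(1+\|\sigma\|_{k-1}^2\big)+C_M\e^4\|w\|_k^4 .
\]
By \eqref{boot} and \eqref{CM}, the integral of the last term over $I$ is at most $C_M\e^2\leq1$. Gronwall's inequality gives
\begin{equation}\label{low}
\sup_I\|\sigma\|_{k-1}^2+\int_I\big(\|\sigma\|_{k-1}^2+\|m\|_{k-1}^2\big)\,d\tau\leq C_R .
\end{equation}

\emph{Step 2: a lower bound for the density.} Define
\[
\bar w:=\frac{\psi*m}s,\qquad q:=\e^2\nabla\cdot\Big(\frac ms\Big),\qquad \varrho:=\rho-q .
\]
Solve the second equation of \eqref{cons} for $m$ by dividing by $s$, and insert the result in the first. This gives the parabolic equation
\[
\pa_\tau\varrho-\nabla\cdot\Big(\frac{\nabla\varrho}s\Big)+\nabla\cdot(\varrho\bar w)=\mathcal R,
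\]
where
\[
\mathcal R:=\nabla\cdot\Big(\frac{\nabla q}s-q\bar w+\e^2\frac{\nabla\cdot(m\otimes w)}s+\e^2\frac{m\,\pa_\tau s}{s^2}\Big).
\]
Since $H^k\subset C^3$ and $\mathcal K\leq\|w\|_\infty$, we have
\[
\|q\|_\infty\leq C_M\e,\qquad \|\mathcal R\|_\infty\leq C_M\e^2\big(\|w\|_k+\|w\|_k^2\big),\qquad \|\nabla\cdot\bar w\|_\infty\leq C\mathcal K .
\]

By \eqref{low}, there is a number $L$, depending only on $R$, such that every subinterval of $I$ of length $L$ contains a time at which $\|\sigma\|_\infty\leq1/2$. Hence, for each $\tau\in I$, there is $\tau_0\in I\cap[\tau-L,\tau]$ with $\min\rho(\tau_0)\geq c_R$. (If $\tau\leq L$, take $\tau_0=0$.) The maximum principle on $[\tau_0,\tau]$ gives, for small $\e$,
\[
\min\varrho(\tau)\geq\exp\Big(-C\int_{\tau_0}^\tau\mathcal K\,d\tau'\Big)\min\varrho(\tau_0)-\int_{\tau_0}^\tau\|\mathcal R\|_\infty\,d\tau' .
\]
We have $\int_{\tau_0}^\tau\mathcal K\,d\tau'\leq(LC_R)^{1/2}$, and the last integral is at most $C_M\e^2$. Therefore $\rho\geq c_R$ on $I$.

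\emph{Step 3: closing the estimate.} Since $h=\ln\rho$ and $w=m/\rho$, Step 2 and \eqref{low} imply
\begin{equation}\label{lip}
\int_I\big(\|\nabla h\|_\infty^2+\|\nabla w\|_\infty^2\big)\,d\tau\leq C_R .
\end{equation}
We apply \eqref{est2} to \eqref{slow} with $l=k$. This is allowed if $\e^2M\leq1$, and now $\|G\|_k\ls\mathcal K$. By \eqref{lip} and Gronwall's inequality, for $\tau_0<\tau$ in $I$,
\begin{equation}\label{top}
\cE(\tau)+\int_{\tau_0}^\tau\big(\|\tilde h\|_k^2+\|w\|_k^2\big)\,d\tau'\leq C_R\Big(\cE(\tau_0)+\int_{\tau_0}^\tau\mathcal K^2\,d\tau'\Big).
\end{equation}
For $\tau_0=0$, the right side is bounded by a constant depending only on $R$. We choose $M$ larger than twice this constant. Then \eqref{boot} improves itself, so it holds on the whole lifespan. By \eqref{cont}, the solution is global.

\emph{Step 4: decay.} We have $\int\rho\ln\rho\,dx\leq\|\sigma\|_{L^2}^2\leq C_R\cE$. So by \eqref{L2K}, the right side of \eqref{top} is at most $C_R\cE(\tau_0)$. Thus
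\[
\sup_{\tau\geq\tau_0}\cE(\tau)+\int_{\tau_0}^\infty\cE\,d\tau\leq C_R\,\cE(\tau_0)\qquad\text{for every }\tau_0\geq0 .
\]
It follows that $T\,\cE(\tau_0+T)\leq C_R^2\,\cE(\tau_0)$ for all $T>0$. Choosing $T=2C_R^2$ and iterating, we obtain exponential decay.
\end{proof}

\subsection{The initial layer}
We return to the time $t$, and allow velocities that are small but independent of $\e$.

\begin{proposition}\label{prop:layer}
There is $\eta\in(0,1]$, depending only on $d,k,\psi$, with the following property. Let $R\geq1$, $\|h(0)\|_{k+2}\leq R$ and $\|u(0)\|_{k+2}\leq\eta$. If $\e$ is small enough, depending only on $R$, then the solution of \eqref{hu} is global and satisfies \eqref{decay} with constants depending only on $R$.
\end{proposition}
\begin{proof}
Let $t_\e:=(2/\psi_m)\ln(1/\e)$. We work on a subinterval of $[0,t_\e]$ starting at $0$ on which
\begin{equation}\label{boot2}
\|h(t)\|_k\leq2R,\qquad \int_0^t\|\nabla u\|_\infty\,dt'\leq1 .
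\end{equation}
Throughout, $\e$ is small depending on $R$ and $\eta$. The second inequality in \eqref{energy} gives
\[
K\ls\eta e^{-\psi_mt}+\e^2R .
\]
In the original variables, \eqref{est1} with $l=k+2$ implies that $\mathcal N:=\e^2|\tilde h|_{k+2}^2+|u|_{k+2}^2$ satisfies
\[
\frac{d\mathcal N}{dt}\ls K^2+\big(\|\nabla u\|_\infty+\e^2\|\nabla h\|_\infty^2\big)\mathcal N .
\]
Hence $\mathcal N\ls\eta^2$. In particular, $\e^2\|\nabla h\|_{k+1}\ls\e$.

We now regard $\e^2\nabla h$ as a source term in the equation for $u$. The computation leading to \eqref{est1}, applied to this equation alone, gives
\[
\frac d{dt}|u|_{k+1}^2+\psi_m|u|_{k+1}^2\ls\|\nabla u\|_\infty|u|_{k+1}^2+K^2+\e^2 .
\]
With \eqref{boot2}, we deduce that
\begin{equation}\label{udec}
\|u(t)\|_{k+1}\ls\eta e^{-\psi_mt/2}+\e,\qquad \int_0^t\|u\|_{k+1}\,dt'\ls\eta+\e t_\e .
\end{equation}
The transport equation for $h$ gives $\frac d{dt}\|h\|_k\ls\|u\|_{k+1}(1+\|h\|_k)$, so that
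\[
1+\|h(t)\|_k\leq(1+R)e^{C(\eta+\e t_\e)}.
\]
The constants in these estimates do not depend on $R$. We may therefore fix $\eta$, independently of $R$, so that both bounds in \eqref{boot2} are strictly improved for small $\e$.

The solution thus exists up to time $t_\e$, and $\|h(t_\e)\|_k+\|u(t_\e)\|_k/\e\leq2R+C$. Proposition \ref{prop:slow} applies from that time on. Since $\e^2t_\e\leq1$ for small $\e$, we obtain \eqref{decay} for all $t\geq0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} (i) and Corollary \ref{cor:strong}}
Let the datum be subcritical, so that $T_*=\infty$. By Lemma \ref{lem:lag} and the lower bound on $J$, the maps $X(\cdot,t)$ and their inverses have derivatives of every order bounded uniformly in time. Consequently there is $R\geq1$ with
\[
\sup_{t\geq0}\|\ln\rho^0(t)\|_{k+2}\leq R-1,\qquad \text{and}\qquad \|u^0(t)\|_{k+2}\to0\quad\text{as }t\to\infty .
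\]
Fix $t_1$ such that $\|u^0(t_1)\|_{k+2}\leq\eta/2$. By Proposition \ref{prop:conv}, for small $\e$ the solution exists and is uniformly bounded in $H^{k+2}$ on $[0,t_1]$. At time $t_1$ it satisfies the hypotheses of Proposition \ref{prop:layer}. This proves Theorem \ref{thm:main} (i).

For Corollary \ref{cor:strong}, we rescale time with $\e=1/\kappa$, as in the introduction. The initial velocity becomes $(u_0-m_c)/\kappa$, and Proposition \ref{prop:layer} applies directly. \qed

\section{Generic initial data}\label{sec:gen}
It remains to prove Theorem \ref{thm:generic}, which concerns only the flow \eqref{lag}. We fix $\rho_0$ and regard $F=\nabla_aX$ as a function of $u_0$. Adding a constant to $u_0$ does not change $F$, so we may always take velocities of zero momentum. We write $\delta F$ for the derivative of $F$ in a direction $\delta u_0$.

For a matrix $F$ of corank $r\geq1$, let $\pi_F(B)$ denote the map $\ker F\to\R^d/\operatorname{im}F$ induced by a matrix $B$. After choosing bases, it is an $r\times r$ matrix. The Schur complement formula gives
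\begin{equation}\label{schur}
\det\big(F+\mu B+o(\mu)\big)=\mu^r\big(c_F\det\pi_F(B)+o(1)\big),\qquad c_F\neq0 .
\end{equation}
The matrices of corank $r$ form a manifold $\Sigma_r$, whose tangent space at $F$ is $\ker\pi_F$.

\begin{lemma}\label{lem:onto}
We have $|\delta F|+|\pa_t\delta F|\leq C\|\delta u_0\|_{C^1}$ for all $(a,t)$, where $C$ depends only on $\psi$, $d$ and a bound for $\|u_0\|_{C^1}$. If $F=F(a,t)$ is singular for some $t\in(0,\infty]$, then the linear map $\delta u_0\mapsto\pi_F(\delta F(a,t))$ is onto.
\end{lemma}
\begin{proof}
Fix $a$. Since $s\geq\psi_m$ and $E$ decays exponentially, solutions of $y''+sy'=Ey+f$ satisfy
\begin{equation}\label{ode}
\sup_{t\geq t_0}(|y|+|y'|)\ls|y(t_0)|+|y'(t_0)|+\int_{t_0}^\infty|f|\,dt,
\end{equation}
as one sees by differentiating $|y|+|y'|/\psi_m$. Let $P$ and $Q$ be the matrix solutions with $f=0$ and initial data $(I,0)$ and $(0,I)$. By \eqref{Feq}, $F=P+Q\nabla u_0(a)$.

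The variation $\delta F$ solves the same equation with $f=(\delta E)F-(\delta s)\pa_tF$. By Lemma \ref{lem:lag}, $|f|\ls e^{-\psi_mt/2}\|\delta u_0\|_\infty$. Hence
\begin{equation}\label{dF}
\delta F=Q\nabla\delta u_0(a)+O(\|\delta u_0\|_\infty)
\end{equation}
uniformly in $t\in[0,\infty]$, and the time derivative obeys the corresponding estimate. This gives the first claim.

For any matrix $B$, there are smooth fields $\delta u_0$ with $\nabla\delta u_0(a)=B$ and arbitrarily small supremum norm. The attainable values of $\delta F(a,t)$ form a linear subspace of $\R^{d\times d}$, which is closed. By \eqref{dF}, this subspace contains $Q(t)B$ for every $B$. It is therefore enough to show that $\operatorname{im}F+\operatorname{im}Q=\R^d$, or equivalently that $\operatorname{im}P+\operatorname{im}Q=\R^d$.

Let $y$ be the matrix solution with $f=0$, $y(t_0)=I$ and $y'(t_0)=0$. Then $y=PB_1+QB_2$ for constant matrices $B_1,B_2$, so it suffices to make $y(t)$ invertible. If $t<\infty$, take $t_0=t$. If $t=\infty$, take $t_0$ large and apply \eqref{ode} to $y-I$.
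\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\emph{Openness.} By Lemma \ref{lem:onto}, the functions $J$ and $\pa_tJ$ depend continuously on $u_0\in C^1$, uniformly in $(a,t)$. So the subcritical set is open. If $u_0$ is supercritical, then $J$ takes negative values immediately after $T_*$. For nearby data, the first zeros of $J$ therefore lie close to $\{(a,T_*):J(a,T_*)=0\}$, where $\pa_tJ<0$. So the supercritical set is open too.

\emph{Density.} Suppose that $u_0$ is not subcritical. Then $F$ is singular at some point of $\T^d\times(0,\infty]$. By Lemma \ref{lem:onto} and \eqref{schur}, an arbitrarily small smooth perturbation makes $J$ negative at that point. By continuity at $t=\infty$, we may assume from now on that $\min_aJ(a,T)<0$ for some finite $T$. This property is stable under further small perturbations.

The normal space to $\Sigma_r$ at $F$ is $\{\Lambda:F^T\Lambda=0,\ \Lambda F^T=0\}$. The triples $(a,t,\Lambda)$ with $t\leq T$, $|\Lambda|=1$ and $\Lambda$ satisfying these two equations for $F(a,t)$ form a compact set. For each of them, Lemma \ref{lem:onto} provides a direction with $\Lambda:\delta F(a,t)\neq0$. By compactness, finitely many directions $v_1,\dots,v_N$ suffice, and they still suffice for nearby data.

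Thus, for the family $u_0+\sum_i\mu_iv_i$ with $\mu$ small, the map $(\mu,a,t)\mapsto F$ is transversal to every $\Sigma_r$ for $t\in(0,T)$. By the parametric transversality theorem \cite{GP74}, for almost every small $\mu$ the map $(a,t)\mapsto F$ is transversal to every $\Sigma_r$. We claim that every such datum is supercritical.

We have $0<T_*<T$. Let $J(a_*,T_*)=0$, and let $r$ be the corank of $F_*:=F(a_*,T_*)$. By transversality, the linear map
\[
\ell(\xi,\vartheta):=\pi_{F_*}\big((\xi\cdot\nabla_a+\vartheta\,\pa_t)F(a_*,T_*)\big)
\]
from $\R^d\times\R$ to the $r\times r$ matrices is onto. Since $J>0$ for $t<T_*$, formula \eqref{schur} shows that $c_{F_*}\det\ell(\xi,\vartheta)\geq0$ whenever $\vartheta<0$. So the determinant does not change sign on the set $\ell(\{\vartheta<0\})$, which contains an open half-space $\{B:\Lambda:B>0\}$.

This is impossible if $r\geq2$. Indeed, by the singular value decomposition we may assume that $\Lambda$ is diagonal with $\Lambda_{11}>0$. The half-space then contains both matrices $\operatorname{diag}(1,\pm\delta,\delta,\dots,\delta)$ for small $\delta>0$.

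Hence $r=1$, and $(\nabla_aJ,\pa_tJ)(a_*,T_*)=c_{F_*}\ell\neq0$. Finally, $a_*$ minimizes $J(\cdot,T_*)$, so $\nabla_aJ(a_*,T_*)=0$. Therefore $\pa_tJ(a_*,T_*)\neq0$, and the datum is supercritical.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC26} D. Amadori, C. Christoforou, and G. Cipollone, Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel, arXiv:2606.14446.
\bibitem{BMTX24} X. Bai, Q. Miao, C. Tan, and L. Xue, Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment, Nonlinearity, 37, (2024).
\bibitem{BSV23} T. Buckmaster, S. Shkoller, and V. Vicol, Shock formation and vorticity creation for 3D Euler, Comm. Pure Appl. Math., 76, (2023).
\bibitem{CCT26} J. A. Carrillo, Y.-P. Choi, and E. Tadmor, Lagrangian formulation and Eulerian closure in alignment dynamics, arXiv:2604.10253.
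\bibitem{CCTT16} J. A. Carrillo, Y.-P. Choi, E. Tadmor, and C. Tan, Critical thresholds in 1D Euler equations with non-local forces, Math. Models Methods Appl. Sci., 26, (2016), 185--206.
\bibitem{CTT21} L. Chen, C. Tan, and L. Tong, On the global classical solution to compressible Euler system with singular velocity alignment, Methods Appl. Anal., 28, (2021).
\bibitem{Choi19} Y.-P. Choi, The global Cauchy problem for compressible Euler equations with a nonlocal dissipation, Math. Models Methods Appl. Sci., 29, (2019); arXiv:1801.04683.
\bibitem{CJ26} Y.-P. Choi and J. Jung, Regularity theory and low Mach number limit for the fractional Euler-alignment system, arXiv:2609.12429.
\bibitem{CT26} Y.-P. Choi and E. Tadmor, Finite-time breakdown of the Euler-alignment system for supercritical initial data, arXiv:2607.08060.
\bibitem{Chr07} D. Christodoulou, The formation of shocks in 3-dimensional fluids, European Mathematical Society, Z\"urich, 2007.
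\bibitem{CDS20} P. Constantin, T. D. Drivas, and R. Shvydkoy, Entropy hierarchies for equations of compressible fluids and self-organized dynamics, SIAM J. Math. Anal., 52, (2020), 3073--3092.
\bibitem{CG07} J.-F. Coulombel and T. Goudon, The strong relaxation limit of the multidimensional isothermal Euler equations, Trans. Amer. Math. Soc., 359, (2007), 637--648.
\bibitem{CS07} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control, 52, (2007), 852--862.
\bibitem{ERS19} F. C. Eperon, H. S. Reall, and J. J. Sbierski, Predictability of subluminal and superluminal wave equations, Comm. Math. Phys., 368, (2019), 585--626.
\bibitem{Gra98} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, Indiana Univ. Math. J., 47, (1998), 1397--1432.
\bibitem{GP74} V. Guillemin and A. Pollack, Differential topology, Prentice-Hall, Englewood Cliffs, 1974.
\bibitem{HKK15} S.-Y. Ha, M.-J. Kang, and B. Kwon, Emergent dynamics for the hydrodynamic Cucker-Smale system in a moving domain, SIAM J. Math. Anal., 47, (2015), 3813--3831.
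\bibitem{HT17} S. He and E. Tadmor, Global regularity of two-dimensional flocking hydrodynamics, C. R. Math. Acad. Sci. Paris, 355, (2017), 795--805.
\bibitem{KMT15} T. Karper, A. Mellet, and K. Trivisa, Hydrodynamic limit of the kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci., 25, (2015), 131--163.
\bibitem{LS22} D. Lear and R. Shvydkoy, Existence and stability of unidirectional flocks in hydrodynamic Euler alignment systems, Anal. PDE, 15, (2022), 175--196.
\bibitem{LT02} H. Liu and E. Tadmor, Spectral dynamics of the velocity gradient field in restricted flows, Comm. Math. Phys., 228, (2002), 435--466.
\bibitem{LS24} J. Luk and J. Speck, The stability of simple plane-symmetric shock formation for three-dimensional compressible Euler flow with vorticity and entropy, Anal. PDE, 17, (2024).
\bibitem{Maj84} A. Majda, Compressible fluid flow and systems of conservation laws in several space variables, Springer-Verlag, New York, 1984.
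\bibitem{Peng24} Y.-J. Peng, Global large smooth solutions for isothermal Euler equations with damping and small parameter, J. Funct. Anal., 287, (2024).
\bibitem{Sid85} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys., 101, (1985), 475--485.
\bibitem{STW03} T. C. Sideris, B. Thomases, and D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, Comm. Partial Differential Equations, 28, (2003), 795--816.
\bibitem{Tad25} E. Tadmor, Entropy decrease and emergence of order in collective dynamics, arXiv:2506.17635.
\bibitem{TT14} E. Tadmor and C. Tan, Critical thresholds in flocking hydrodynamics with non-local alignment, Philos. Trans. R. Soc. A, 372, 20130401, (2014).
\end{thebibliography}
\end{document}
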